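# Outer automorphisms in type ²E₆, and groups of type E₈ with the same maximal tori

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new statements

Let $G$ be an absolutely almost simple, simply connected group over a field $k$, with centre $Z$, Dynkin diagram $\Delta$ and Tits class $t_G\in H^2(k,Z)$. Garibaldi [Ga] proved that

$$\operatorname{im}\big[\operatorname{Aut}(G)(k)\to\operatorname{Aut}(\Delta)(k)\big]\subseteq\{\pi:\pi(t_G)=t_G\},\tag{1}$$

with equality if and only if $H^1(k,Z)\to H^1(k,G)\to H^1(k,\operatorname{Aut}G)$ is exact. He proved equality for inner types, for quasi-split groups, over real closed fields, and whenever $H^1(k,G)$ is trivial.

Garibaldi and Petersson [GP] conjectured equality in general and proved it for ${}^3D_4$ and ${}^2A_{2n}$. They also asked whether an element of the image always has a lift of the same order. Quéguiner-Mathieu and Tignol [QT] proved equality for ${}^2A_5$ and disproved it in all remaining types ${}^2A_n$ and ${}^2D_n$. These two papers also answer the question on orders for the types they treat.

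This leaves type ${}^2E_6$. There the nontrivial $\pi$ acts as $-1$ on the 3-torsion group $H^2(k,Z)$, so the problem is whether $t_G=0$ forces an outer automorphism. To my knowledge this was known only in Garibaldi's cases above and for groups coming from $F_4$, which have an outer involution by construction.

**Theorem A.** Let $\operatorname{char}k\ne2,3$. Let $G$ be of type ${}^2E_6$ with $t_G=0$, and let $K/k$ be the quadratic extension over which $G$ becomes inner.

- (a) If $G_K$ is isotropic, then $G$ has an outer $k$-automorphism.
- (b) In all cases, $G$ has an outer automorphism over an extension of $k$ of degree 1 or 3.
- (c) If $\operatorname{char}k=0$ and $\operatorname{cd}_2k\le3$, then $G$ has an outer $k$-automorphism.

The hypothesis in (a) says exactly that the mod 3 invariant of an associated Albert algebra vanishes. It is automatic if $\operatorname{cd}_3k\le2$. Part (c) covers function fields of complex threefolds, of $p$-adic curves, and of curves over totally imaginary number fields.

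I do not prove equality in (1) for ${}^2E_6$ over every field. However, the outer component of $\operatorname{Aut}G$ is a torsor under the adjoint group, and it has a $K$-point (§2). By (b) it has a zero-cycle of degree one. So a counterexample would answer negatively Serre's question whether such a torsor under a connected group must be trivial.

The question on orders has a strongly negative answer.

**Theorem B.**

- (i) Over $\mathbb C(x,y,z)$ there is a group of type ${}^2E_6$ with an outer automorphism of order 4 but none of order 2.
- (ii) Over some finite extension of $\mathbb C(x,y,z)$ there is a group of type ${}^2E_6$ that has outer automorphisms, all of infinite order.

The second theme of [Ga], completing [PR], is that over a number field a simply connected group of given type is determined by its maximal tori, except in types $A_n$ ($n\ge2$), $D_{2n+1}$ and $E_6$. Over $k_0(x)$, with $k_0$ a number field, this remains true for groups defined over $k_0$, for type $G_2$, and for groups of type $F_4$ split by a quadratic extension [CRR, §1]. There are counterexamples of type $G_2$ over large fields [BGL], but they do not persist over all field extensions [CRR, §8.4].

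**Theorem C.** For every number field $k_0$ there are two non-isomorphic groups of type $E_8$ over $k_0(x)$ that have the same isomorphism classes of maximal tori over every extension field of $k_0(x)$.

In particular, Merkurjev's motivic genus [CRR, §8.4] can be nontrivial in type $E_8$. The proof constructs power operations on torsors under any quasi-split semisimple group in characteristic 0.

## 2. Preliminaries

We use these properties of the Rost invariant $r_G:H^1(-,G)\to H^3(-,\mathbb Q/\mathbb Z(2))$; see [GMS] and, for (R2), [Gi2].

- **(R1)** It is compatible with isomorphisms. In simply laced types it is compatible with inclusions of simple subgroups generated by root groups.
- **(R2)** The twisting bijection $\tau:H^1(k,G_\xi)\to H^1(k,G)$ satisfies $r_G(\tau\lambda)=r_G(\xi)+r_{G_\xi}(\lambda)$.
- **(R3)** For $D$ of prime degree, the invariant of $a\in k^\times/\operatorname{Nrd}D^\times=H^1(k,\mathrm{SL}_1(D))$ is a unit multiple of $(a)\cup[D]$. It vanishes only if $a$ is a reduced norm.
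- **(R4)** Every normalized invariant with these coefficients is a multiple of $r_G$. For split $E_8$, $r_G$ has order 60.

In §§2–5, $G$ and $K=k(\sqrt d)$ are as in Theorem A, and a bar denotes conjugation of $K/k$. We may assume $k$ is infinite, since otherwise $G$ is quasi-split. For Albert algebras see [KMRT, Ch. IX].

Let $J_0$ be the split Albert algebra, with norm $N_0$ and trace form $T_0$. The isometry group $E$ of $N_0$ is split simply connected of type $E_6$. Inverse transpose with respect to $T_0$ is an outer involution $\dagger$ of $E$.

The quasi-split group $G_0$ attached to $K$ consists of the $K$-linear maps of $J_0\otimes K$ preserving $N_0$ and $h_0(x,y)=T_0(x,\bar y)$. Since $t_G=0$, we have $G\cong(G_0)_\xi$ for some $\xi\in H^1(k,G_0)$. Thus $G=\operatorname{Aut}(V,N,h)$ for a twisted form $(V,N,h)$ of $(J_0\otimes K,N_0,h_0)$.

If $N(v)\ne0$, then $V$ is an Albert $K$-algebra $J$ with unit $v$ and norm $N_J=N/N(v)$. The group $G_K$ is the isometry group of $N_J$, and inverse transpose is an outer automorphism of it. The following are equivalent:

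- $G_K$ is isotropic;
- $J$ has a nontrivial idempotent;
- $J$ has three nonzero orthogonal idempotents;
- the invariant $g_3(J)\in H^3(K,\mathbb Z/3)$ is zero.

The next lemma is known (compare [GG]).

**Lemma 1.** The 2-primary component of $r_{G_0}(\xi)$ depends only on the isomorphism class of $(G_0)_\xi$.

*Proof.* Suppose $\xi,\xi'$ give isomorphic groups. We have $\operatorname{Aut}G_0=G_0^{\rm ad}\rtimes\langle\dagger\rangle$, so $\xi'$ differs from $\xi$ or from $\xi^\dagger$ by an element of $H^1(k,Z)$. That element dies in an extension of degree 1 or 3. Now use (R1) and restriction–corestriction. ∎

## 3. Proof of Theorem A(a)

Call a $k$-subgroup of $G$ a *root $\mathrm{SL}_2$* if, over a separable closure $k_s$, it is generated by two opposite root groups.

**Proposition 2.** If $G$ contains a root $\mathrm{SL}_2$, then $G$ has an outer $k$-automorphism.

*Proof.* Let $R=\mathrm{SL}_1(Q)$ be such a subgroup and $S$ its centralizer. Over $k_s$ we have $S\cong\mathrm{SL}_6$, and $Z(S)=Z(R)\times Z$. The Galois action on $Z$ shows that $S=\mathrm{SU}(B,\tau)$ with $B$ of degree 6 and centre $K$.

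The fixed space $V^R$ is a 15-dimensional fundamental representation of $S_K$, defined over $K$. Hence $B$ has exponent at most 2. By [QT, Thm. 1.1(1) and Prop. 2.1], the special unitary group of an algebra of degree 6 and exponent at most 2 has an outer $k$-automorphism. Fix one, $\varphi$.

Let $Y$ be the Galois-stable set of automorphisms of $G_{k_s}$ that stabilize $S$ and induce $\varphi$ on it. It is nonempty: take an automorphism inverting a maximal torus of $RS$, and correct it by conjugation by an element of $S(k_s)$. Every element of $Y$ inverts $Z$, so it is outer.

An element of $G$ centralizing $S$ centralizes a maximal torus $T_S$ of $S$, and so lies in $T_SR$. The centralizer of $S$ is therefore $Z(S)R=Z\times R$. Consequently $R(k_s)$ acts simply transitively on $Y$.

Choose $y\in Y$ and put $\lambda_\sigma=y^{-1}\,{}^\sigma y\in R(k_s)$. Then $y$ defines a $k$-isomorphism $G_\lambda\cong G$. By Lemma 1 and (R2), the 2-primary component of $r_G(\lambda)$ is zero. By (R1), $r_G(\lambda)=r_R(\lambda)$, which is 2-torsion and hence zero. By (R3), $\lambda$ is trivial in $H^1(k,R)$. So $Y$ has a Galois-fixed element. ∎

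**Proposition 3.** If $G_K$ is isotropic, then $G$ contains a root $\mathrm{SL}_2$.

*Proof.* Three orthogonal idempotents of $J$ give a parabolic subgroup of $G_K$ with Levi subgroup of type $D_4$. The diagram $E_6$ has only one subdiagram $D_4$. So the variety $\mathcal P$ of such parabolics is defined over $k$ and is closed under taking opposites.

The variety $R_{K/k}(\mathcal P_K)$ is rational, and being opposite is a nonempty open condition. We can therefore choose $P\in\mathcal P(K)$ opposite to $\bar P$. The derived group $H$ of $P\cap\bar P$ is a simply connected $k$-group of type $D_4$.

Over $K$, the connected centre of $P\cap\bar P$ is split. Its weight spaces on $V$ have dimensions $1,1,1,8,8,8$, and the last three are the three 8-dimensional irreducible representations of $H$. These are thus all defined over $K$. Hence $H=\operatorname{Spin}(A,\sigma)$, where $\deg A=8$, $A_K$ is split, and $\sigma_K$ has trivial discriminant.

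In particular, $\sigma$ is adjoint to a skew-hermitian form of rank 4 over a possibly split quaternion algebra. Splitting off a summand of rank one writes $\sigma$ as an orthogonal sum of involutions $\sigma_2,\sigma_6$ of degrees 2 and 6. Then

$$H\supset H'=\operatorname{Spin}(\sigma_6)=\mathrm{SU}(B',\tau'),$$

where $B'$ has degree 4 over the discriminant algebra $K'$ of $\sigma_6$.

Let $F$ be a compositum of $K$ and a field factor of $K'$. Over $F$, both $\sigma$ and $\sigma_6$ have trivial discriminant, so the torus $\operatorname{Spin}(\sigma_2)$ splits. It decomposes a half-spin representation of $H_F$ into the two 4-dimensional representations of $H'_F$. Thus $F$ splits the corresponding factor of $B'$, and $B'$ has index at most 2.

Write $B'=M_2(Q')$ and diagonalize the rank 2 hermitian form underlying $\tau'$. The special unitary group of one summand is a root $\mathrm{SL}_2$ of $H'$, hence of $G$. (If $K'$ is split, this is a block $\mathrm{SL}_1(Q)\subset\mathrm{SL}_2(Q)$.) ∎

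These two propositions prove (a).

## 4. A cubic algebra; proof of Theorem A(b)

Choose $v$ with $N(v)\ne0$. Let $T$ and $U$ be the trace form and $U$-operator of the resulting algebra $J$. Define a semilinear bijection $\phi$ by $h(x,y)=T(x,\phi y)$, and put $b=\phi(1)$. Then

$$\phi U_x\phi=U_{\phi x},\qquad \phi^2=U_b,\qquad N_J(\phi x)=N_J(b)\overline{N_J(x)}.\tag{2}$$

It suffices to check this after extending scalars, in the model $J_0\otimes K$, whose $U$-operator we denote by $U^0$. There $U_x=U^0_x(U^0_v)^{-1}$ and $\phi y=U^0_v\bar y$. So (2) follows from $U^0_{U^0_vx}=U^0_vU^0_xU^0_v$ and $N_0(U^0_vx)=N_0(v)^2N_0(x)$.

For $v$ in a nonempty open subset of the $k$-space $V$, the algebra $\Lambda=K[b]$ is cubic étale. Indeed, over $k_s$ the space is $J_0\times J_0$, and $v=(1,a)$ gives the characteristic polynomial of $a$. Fix such a $v$.

By (2), $b$ is invertible and $\phi^n(1)=b^n$. So $\phi(p(b))=b\,\bar p(b)$ for $p\in K[t]$, and the minimal polynomial of $b$ has coefficients in $k$. Thus

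$$\Lambda=L\otimes_kK,\qquad L=k[b],\qquad \phi(\ell)=b\bar\ell\quad(\ell\in\Lambda).$$

If $L$ is not a field, $J$ has a nontrivial idempotent and (a) applies to $G$. If $L$ is a field, $J\otimes_kL$ has a nontrivial idempotent and (a) applies to $G_L$. This proves (b). ∎

## 5. Proof of Theorem A(c)

Assume $\operatorname{char}k=0$. By §4 we may assume $L$ is a field. Write $\mathrm n$ and $\operatorname{tr}$ for the norm and trace of $\Lambda/K$, and put $\ell^\#=\mathrm n(\ell)/\ell$.

In the Springer decomposition $J=\Lambda\oplus C$ [KMRT, §38.A], $C$ is an 8-dimensional $\Lambda$-space. It carries a $\Lambda$-valued quadratic form $q$ and a $K$-valued cubic form $t$, with

$$N_J(\ell+x)=\mathrm n(\ell)-\operatorname{tr}(\ell q(x))+t(x).$$

For $x,y\in C$ we have $t(\ell x)=\mathrm n(\ell)t(x)$, $U_\ell x=\ell^\#x$ and $T(x,y)=\operatorname{tr}q(x,y)$, where $q(x,y)$ is the polar form.

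Since $h$ is hermitian and $\phi\Lambda=\Lambda$, the map $\phi$ preserves $C$. By (2), $\phi U_\ell\phi^{-1}=U_{b\bar\ell}U_b^{-1}=U_{\bar\ell}$. As the elements $\ell^\#$ span $\Lambda$, this and (2) give, for $x\in C$,

$$\phi(\ell x)=\bar\ell\phi x,\quad \phi^2x=b^\#x,\quad q(\phi x)=b^\#\overline{q(x)},\quad t(\phi x)=\mathrm n(b)\overline{t(x)}.\tag{3}$$

The form $\eta(x,y)=q(x,\phi y)$ satisfies $\operatorname{tr}\eta=h|_C$, so it is hermitian over $\Lambda/L$.

**Proposition 4.** If $\eta$ is isotropic, then $G$ has an outer $k$-automorphism.

*Proof.* Let $H\subset G$ now denote the stabilizer of $v$. Over $K$ it is the group of automorphisms of $J$ fixing $\Lambda$ pointwise, so it is simply connected of type $D_4$. Its centre acts on $C$ by the scalars $s\in R_{L/k}\mu_2$ of norm one. Put

$$\widetilde H=(H\times R_{L/k}\mathbb G_m)/Z(H).$$

This group acts $\Lambda$-linearly on $C$ and commutes with $\phi$. For $g$ represented by $(u,s)$, put $\mu(g)=s^2$ and $\nu(g)=\mathrm n(s)$. Then $g$ multiplies $q$ and $\eta$ by $\mu(g)$, it multiplies $t$ by $\nu(g)$, and $\nu(g)^2=\mathrm n(\mu(g))$.

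*Step 1: a multiplier over $L$.* The rational points of the quadric $\eta(x,x)=0$ are dense in it, and $q$ does not vanish identically there. (Geometrically, $x$ and $\phi x$ are independent vectors subject only to orthogonality.) Choose $x$ with $\eta(x,x)=0$ and $q(x)\ne0$. Put

$$w=\sqrt d\,q(x),\qquad e=w\bar w\,b^\#\in L^\times.$$

The plane $\Pi$ with orthogonal basis $x,\phi x$ is nondegenerate and $\phi$-stable. Define $\omega\in\operatorname{End}_\Lambda\Pi$ by $\omega x=w\,\phi x$ and $\omega\phi x=\bar w b^\#x$. By (3), $\omega$ is skew for $q$, commutes with $\phi$, and has square $e$. So the rotations of $\Pi$ commuting with $\phi$ form the norm-one $L$-torus of $L'=L[X]/(X^2-e)$.

After base change to $L$, the multiplication map $L\otimes L\to L$ singles out one of the three Peirce components of $C$, which we call the first. Consider $H_L\cdot\{(1,a,a)\}\subset\widetilde H_L$. It is the special Clifford group over the $L$-group of proper isometries of $(C,q)$ commuting with $\phi$. On it $\mu=(1,\mathrm{sn},\mathrm{sn})$, where $\mathrm{sn}$ is the spinor norm.

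The inverse image of our rotation torus is $R_{L'/L}\mathbb G_m$, on which $\mathrm{sn}$ is the norm. Indeed, its two spin weights form a basis of its character group, are permuted through $L'/L$, and have product $\mathrm{sn}$. This torus is rational. So the class of $X$ gives an $R$-trivial element of $\widetilde H(L)$ with $\mu=(1,-e,-e)$.

*Step 2: descent.* The norm principle of Gille and Merkurjev [Gi1, Me] says the following for the abelianization map $f:\widetilde H\to\widetilde H/H$. If $g'\in\widetilde H(L)$ is $R$-trivial, then $N_{L/k}f(g')\in f(\widetilde H(k))$.

The map $\mu$ factors through $f$, and the norm $(L\otimes L)^\times\to L^\times$ sends $(1,-e,-e)$ to $\mathrm n(e)/e$. So there is $g\in\widetilde H(k)$ whose multipliers $\mu,\nu$ satisfy

$$w\bar w\,\mu\, b^\#=\gamma,\qquad\text{where }\gamma=\mathrm n(e)\in k^\times.$$

*Step 3: the automorphism.* Put $m=w^2\mu b^\#$ and $\rho=\mathrm n(w)\,\nu\,\mathrm n(b)$. Then

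$$\mathrm n(m)=\rho^2,\qquad m\bar m=\gamma^2,\qquad\rho\bar\rho=\gamma^3.$$

Define a semilinear bijection of $V=\Lambda\oplus C$ by

$$\theta(\ell+y)=\rho m^{-1}\bar\ell+w\,g\phi y.$$

By (3), for $y,y'\in C$,

$$q(\theta y)=m\overline{q(y)},\qquad t(\theta y)=\rho\overline{t(y)},\qquad \eta(\theta y,\theta y')=\gamma\overline{\eta(y,y')}.$$

Substituting in the formula for $N_J$ gives $N_J\circ\theta=\rho\overline{N_J}$. On $\Lambda$ we have $h(\ell,\ell')=\operatorname{tr}(b\ell\bar\ell')$, and $\rho\bar\rho/(m\bar m)=\gamma$. Hence $h\circ\theta=\gamma\bar h$ on all of $V$.

So conjugation by $\theta$ is a $k$-automorphism of $G$. It conjugates scalars, hence inverts $Z$, and is outer. ∎

Part (c) now follows from the next proposition. We use standard facts on the Witt ring and its fundamental ideal $I$ from [EKM].

**Proposition 5.** If $I^4L=0$, in particular if $\operatorname{cd}_2k\le3$, then $\eta$ is isotropic.

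*Proof.* Extend scalars to $L$. Let $\epsilon$ be the primitive idempotent of $J$ given by the first factor of $L\otimes L$, and let $W=\epsilon\times J$ be its Peirce 0-space. This space has rank 10 over $K\otimes L$, and $h|_W$ contains $\eta$.

Since $\phi W=W$, the space $W$ consists of those $y$ for which $h(\cdot,y)=N(\epsilon,z,\cdot)$ for some $z$, where $N$ is polarized. So $W$ depends only on $N$, $h$ and the line through $\epsilon$. Let $f$ be the 20-dimensional quadratic form $h(y,y)$ on $W$, over $L$.

First consider the model, with a diagonal idempotent $\epsilon_0$. The corresponding space $W_0$ consists of triples $(a_2,a_3,x)$ with $x$ an octonion. The stabilizer of $\epsilon_0$ in $G_0$ preserves $h_0$ and the quadratic form $p=n_{\mathbb O}(x)-a_2a_3$. We have

$$h_0(y,y')=p(y,\iota y'),\qquad \iota(a_2,a_3,x)=(-\bar a_3,-\bar a_2,\bar x).$$

So the stabilizer commutes with $\iota$. It is $\operatorname{Spin}(q_0)$, where $q_0$ is the form $h_0(y,y)$ on the fixed space of $\iota$. The analogue of $f$ is $f_0=\langle1,-d\rangle q_0$. Since the octonions are split, $f_0$ is Witt equivalent to a 4-dimensional form.

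Now put $Q=(d,h(\epsilon,\epsilon))_L$, noting that $h(\epsilon,\epsilon)=b\neq0$. Let $F$ be the function field of the conic of $Q$. Over $F$ we can rescale $\epsilon$ so that $h(\epsilon,\epsilon)=1$.

Geometrically, such a vector is a pair of extremal weight vectors, in the 27-dimensional representation and its dual, with pairing 1. These pairs form one orbit: they define opposite parabolics, and the centre of the common Levi subgroup rescales them. Hence $(V,N,h,\epsilon)_F$ is a twist of the model by a $\operatorname{Spin}(q_0)$-torsor. Therefore $f_F\cong\langle1,-d\rangle q'$ with $q'-q_0\in I^3F$.

So the class $u=f-f_0\in I^2L$ maps into $I^4F$. The kernels of restriction from $L$ to $F$ on $H^2(-,\mathbb Z/2)$ and $H^3(-,\mathbb Z/2)$ are $\{0,[Q]\}$ and $[Q]\cup H^1$ [Ar]. The invariants $e_2,e_3$ are injective on $I^2/I^3$ and $I^3/I^4$. Writing $n_Q$ for the norm form of $Q$, we get

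$$u=\delta\, n_Q-\langle1,-\lambda\rangle n_Q\qquad\text{for some }\delta\in\{0,1\},\ \lambda\in L^\times.$$

If $\delta=1$, then $u=\langle\lambda\rangle n_Q$ is represented by a 4-dimensional form. If $\delta=0$, it is represented by a multiple of a 3-fold Pfister form, which represents every scalar because $I^4L=0$. In both cases the anisotropic part of $f=u+f_0$ has dimension at most 10.

So $f$ has a totally isotropic subspace of dimension 5. This meets the 16-dimensional subspace underlying $\eta$. ∎

## 6. Proof of Theorem B

Let $\mathfrak e$ be the complex Lie algebra $E_6$. By Draper and Viruel [DV], $\operatorname{Aut}\mathfrak e$ has a maximal diagonalizable subgroup $A\cong(\mathbb Z/4)^3$ containing outer automorphisms (their $\mathcal Q_{14}$).

The centralizer of $A$ is reductive, and by maximality all its semisimple elements lie in $A$. So it equals $A$, and $\mathfrak e^A=0$. Every involution in $A$ is a square, hence inner.

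Put $\Gamma=E\rtimes\langle\dagger\rangle$. The surjection $\Gamma\to\operatorname{Aut}\mathfrak e$ has kernel $\mu_3$, so $A$ lifts to $\Gamma$. Any twist of $E$ by a $\Gamma$-torsor has trivial Tits class, since that class is 3-torsion and dies in an extension of degree at most 2.

**(i)** Let $k_*=\mathbb C(x,y,z)$. Identify $A$ with the Galois group of $k_*(x^{1/4},y^{1/4},z^{1/4})/k_*$, and let $G_1$ be the corresponding twist of $E$. It has type ${}^2E_6$. Since $A$ is abelian, it acts on $G_1$ over $k_*$. This gives an outer automorphism of order 4.

Let $k_1$ be the completion of $k_*$ for a real monomial valuation with $\mathbb Q$-independent weights on $x,y,z$. Let $k_1'$ be obtained by adjoining the three fourth roots. Its residue field is $\mathbb C$, and $\operatorname{Gal}(k_1'/k_1)=A$. We show that $G_1$ has no outer involution even over $k_1$.

A $k_1$-automorphism of $G_1$ is an element $f\in\operatorname{Aut}(\mathfrak e)(k_1')$ with ${}^af=a^{-1}fa$ for all $a\in A$. Choose a monomial $m$ in the fourth roots such that $mf$ is integral with nonzero reduction $f_0\in\operatorname{End}\mathfrak e$. Since $\det f=\pm1$, the valuation of $m$ is nonnegative. The group $A$ acts on $m$ by a character, so $f_0$ is an eigenvector for conjugation by $A$. Hence the image of $f_0$ is $A$-stable.

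Suppose $m$ has positive valuation. For $X\in\mathfrak e$, the operators $\operatorname{ad}(fX)$ and $\operatorname{ad}X$ have the same characteristic polynomial, so $f_0X$ is nilpotent. The image of $f_0$ therefore contains a nonzero nilpotent $A$-eigenvector $Y$. By Jacobson–Morozov, $[X',Y]=2Y$ for some $X'$. Averaging $X'$ over $A$ preserves this relation, contradicting $\mathfrak e^A=0$.

So $m=1$. Then $f_0$ is an automorphism centralizing $A$, so $f_0\in A$, and it lies in the same component as $f$. If $f^2=1$, then $f_0^2=1$, so $f_0$ and $f$ are inner. ∎

**(ii)** Let $k_2$ be the completion of $k_*$ for a second, inequivalent valuation of the same kind. The symbol algebra $D=(x,y)_3$ over $k_2$ is a division algebra. Comparing values shows that $z$ is not a reduced norm of $D$. So the first Tits construction $J(D,z)$ is an Albert division algebra. Let $G_2$ be the isometry group of its norm.

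The group $G_2$ has no inner $k_2$-automorphism of order 2. Such an automorphism would lift uniquely to an involution of $G_2(k_2)$, because the centre has order 3. The cubic norm would vanish on its $(-1)$-eigenspace, which is impossible in a division algebra.

Over $k_i$, the group $G_i$ is the twist of $E$ by a class $\xi_i\in H^1(k_i,\Gamma)$. We now approximate these two classes simultaneously.

Embed $\Gamma$ in $\mathrm{GL}_n$ and put $B=\mathrm{GL}_n/\Gamma$. The points of $B(k_i)$ with fibre $\xi_i$ form a $\mathrm{GL}_n(k_i)$-orbit $O_i$, which is open and Zariski dense. Choose a dense open $B'\subset B$ that is finite étale over an open subset of $\mathbb A^s$. The image of $O_i\cap B'(k_i)$ in $k_i^s$ is nonempty and open.

Hilbert subsets of $k_*^s$ are dense in $k_1^s\times k_2^s$ [Ge]. So some $k_*$-point lies in both images and has irreducible fibre $\operatorname{Spec}k\subset B'$. This gives a finite extension $k/k_*$, embeddings $k\to k_i$, and a class $\xi\in H^1(k,\Gamma)$ restricting to both $\xi_i$.

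The group $G=E_\xi$ has type ${}^2E_6$ and trivial Tits class. Since $\operatorname{cd}k=3$, it has an outer automorphism by Theorem A(c). It has no outer involution, as seen over $k_1$, and no inner involution, as seen over $k_2$. So every $k$-automorphism of finite order has odd order, and is therefore inner. ∎

## 7. Power operations; proof of Theorem C

In this section $G_0$ is any quasi-split semisimple group over a field of characteristic 0, with Lie algebra $\mathfrak g$ and root system $\Phi$. Let $\mathfrak s\subset\mathfrak g$ be a Kostant slice. We use the following facts [Ko; Ng, §§1.2, 2.1].

- The slice meets each regular geometric orbit exactly once, and the action map $G_0\times\mathfrak s\to\mathfrak g^{\rm reg}$ is smooth and surjective.
- The centralizers $\mathcal J_s$ of the points of $\mathfrak s$ form a smooth commutative group scheme $\mathcal J$ over $\mathfrak s$.
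- The non-regular locus of $\mathfrak g$ has codimension 3.

For $s\in\mathfrak s(F)$, write $i_s:H^1(F,\mathcal J_s)\to H^1(F,G_0)$ for the natural map.

**Proposition 6.** For each integer $n$ there is a map $\psi^n:H^1(F,G_0)\to H^1(F,G_0)$, natural in the extension field $F$, such that

$$\psi^n(i_s\zeta)=i_s(n\zeta)\qquad\text{for all }s\in\mathfrak s(F),\ \zeta\in H^1(F,\mathcal J_s).\tag{4}$$

If $n$ is prime to $|\operatorname{Aut}\Phi|$, the twists of $G_0$ by $\xi$ and by $\psi^n\xi$ have the same maximal tori over every extension of $F$.

*Proof.* Let $P$ be a $G_0$-torsor over $F$, and let $\mathcal U$ be the regular locus of the vector space $P\times^{G_0}\mathfrak g$. Let $c:\mathcal U\to\mathfrak s$ send an element to the representative of its orbit. The map $P\times\mathfrak s\to\mathcal U$ is a torsor $\Xi$ under $c^*\mathcal J$.

For $X\in\mathcal U(F)$, the fibre $\Xi_X$ is a reduction of $P$ to $\mathcal J_{c(X)}$. Every reduction of $P$ to some $\mathcal J_s$ arises in this way.

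Take the $n$-th power of $\Xi$ and extend its structure group to $G_0$. This is a $G_0$-torsor on $\mathcal U$. In characteristic 0, every $G_0$-torsor on $\mathbb A^1_F$ is constant [RR]. By the codimension bound, any two points of $\mathcal U(F)$ can be joined to a general third point by affine lines inside $\mathcal U$. So all fibres over $F$-points are isomorphic. Define $\psi^n[P]$ to be their class. Naturality and (4) follow.

Every maximal torus of $(G_0)_P$ is the centralizer of a regular semisimple $X\in\mathcal U(F)$. It is isomorphic to $\mathcal J_{c(X)}$, because inner twisting does not change a commutative group. By (4) it is also a maximal torus of the twist by $\psi^n[P]$.

The splitting degree of such a torus divides $|\operatorname{Aut}\Phi|$, so this number kills its $H^1$. If $mn\equiv1$ modulo $|\operatorname{Aut}\Phi|$, then (4) gives $\psi^m\psi^n=\mathrm{id}$. This yields the reverse inclusion of tori. Naturality extends the conclusion to all extension fields. ∎

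Now let $G_0$ be the split group $E_8$ over $\mathbb Q$, with Rost invariant $r$. It contains $(\mathrm{SL}_5\times\mathrm{SL}_5)/\{(\zeta,\zeta^j):\zeta\in\mu_5\}$ for some $j$ prime to 5.

Let $p$ be the cyclic permutation matrix and $\delta(\zeta)=\operatorname{diag}(1,\zeta,\dots,\zeta^4)$. We use the well-known homomorphism

$$\mu_5\times\mu_5\times\mathbb Z/5\to G_0,\qquad(\zeta_1,\zeta_2,i)\mapsto\big(\zeta_1\delta(\zeta_2)p^i,\ \delta(\zeta_2)^jp^i\big).$$

It gives classes $\xi(a,b,\chi)$ for $a,b\in F^\times$ and $\chi\in H^1(F,\mathbb Z/5)$.

Twisting by $\xi(1,b,\chi)$ turns the first $\mathrm{SL}_5$ into $\mathrm{SL}_1$ of the cyclic algebra $(\chi,b)$, whose centre is the first $\mu_5$. By (R1)–(R3),

$$r(\xi(a,b,\chi))=r(\xi(1,b,\chi))+u\,(a)\cup(b)\cup\chi\qquad\text{for some }u\in(\mathbb Z/5)^\times.\tag{5}$$

**Lemma 7.** For $n\ge1$ we have $r\circ\psi^n=c_nr$, with $c_n\equiv n^2\pmod5$.

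*Proof.* By (4), $r\circ\psi^n$ is a normalized invariant, so it equals $c_nr$ by (R4). We compute $c_n$ over $\mathbb C(x,y,z)$, with $\chi$ the Kummer character of $z$.

Let $P$ be the torsor $\xi(1,1,\chi)$ over $\mathbb C(z)$. Its automorphism group contains a twist $T$ of the diagonal maximal torus, and $T$ contains our $\mu_5\times\mu_5$. The class $\xi(a,b,\chi)$ is the twist of $P$ by the image of $(a,b)$ in $H^1(-,T)$.

Choose a regular $X\in\operatorname{Lie}T$ over $\mathbb C(z)$. Tori over $\mathbb C(z)$ have trivial $H^1$, so $\Xi_X$ has a rational point. This point trivializes $P$ and identifies $T$ with $\mathcal J_{c(X)}$. So (4) gives

$$\psi^n\xi(x,y,\chi)=\xi(x^n,y^n,\chi).$$

We have $r(\xi(1,y,\chi))=0$, since $\operatorname{cd}\mathbb C(y,z)=2$. By (5), $r(\xi(x,y,\chi))=u\,(x)\cup(y)\cup\chi$, which has order 5. The field endomorphism $(x,y,z)\mapsto(x^n,y^n,z)$ carries $\xi(x,y,\chi)$ to $\xi(x^n,y^n,\chi)$ and multiplies this invariant by $n^2$. ∎

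*Proof of Theorem C.* Choose a cyclic division algebra $(\chi,b)$ of degree 5 over $k_0$. Put $\xi=\xi(x,b,\chi)$ over $k_0(x)$. By (5), the residue of $r(\xi)$ at $x=0$ has order 5.

By Lemma 7, the residue of $r(\psi^{13}\xi)$ is its negative, because $13^2\equiv-1\pmod5$. So $\xi\ne\psi^{13}\xi$. Since $\operatorname{Aut}G_0=G_0$, the two twisted groups are not isomorphic.

Finally, 13 is prime to $|\operatorname{Aut}\Phi|=2^{14}\cdot3^5\cdot5^2\cdot7$. By Proposition 6, the two groups have the same maximal tori over every extension field. ∎
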